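\documentclass[a4paper]{article}

\usepackage{amsthm,amssymb,amsmath}
\usepackage{booktabs}
\usepackage[ruled]{algorithm}
\usepackage{algpseudocode}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\LAY}{\textsc{Layers}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\GOPT}{\mathcal{G}_{\mathrm{OPT}}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\val}{\operatorname{val}}

\title{Below Four Thirds:\\
Deterministic Buffer Management with Lookahead,\\ Long Lifespans or Large Bandwidth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In \emph{buffer management with bounded delay} the optimum deterministic
competitive ratio is $\phi\approx1.618$, the best published randomized ratio is
$e/(e-1)\approx1.582$, and no algorithm beats $4/3$ against an adaptive
adversary. We give \emph{deterministic} $1.33$-competitive algorithms under any
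one of three assumptions: the algorithm has a sufficiently large constant
lookahead, all lifespans exceed a sufficiently large constant, or the link has
sufficiently large bandwidth. The lower bound in each setting is $1.25$.

We also prove that randomization is asymptotically useless in these settings.
As the lookahead, the minimum lifespan or the bandwidth grows, the optimum
deterministic, adaptive and oblivious ratios all converge to one number, the
optimum ratio of the fractional problem. Our upper bounds come from a new
$1.3291$-competitive fractional algorithm; the previously published bound for
that problem is $e/(e-1)$.
\end{abstract}

\section{Introduction}

\emph{Buffer management with bounded delay}, due to Kesselman et
al.~\cite{kesselman} and Hajek~\cite{hajek}, describes an overloaded network
link. Packets with weights and deadlines arrive over discrete time and wait in a
buffer. The link carries one packet per step, and a packet that misses its
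deadline is lost. An algorithm decides online what to send. Its \emph{gain} is
the total weight it delivers. In scheduling terms, this is weighted throughput
maximization for unit jobs.

The known lower bounds of $\phi$ for deterministic algorithms and $4/3$ for
randomized algorithms against an adaptive adversary both use packets that live
for at most two steps, and an adversary that reacts to every single
transmission. It is natural to ask what can be achieved when one transmission
matters less, because packets may wait for many steps, many packets are sent at
once, or the next few arrivals are known. To our knowledge, no ratio below
$e/(e-1)$ has been published for any of these settings with general deadlines.
We show that in all three a deterministic algorithm can do better than $4/3$.

\subsection{Competitive Analysis}

We write $\GOPT$ for the gain of an optimal offline schedule. A deterministic
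algorithm is \emph{$\R$-competitive} if it gains at least $\GOPT/\R$ on every
instance. We allow no additive constant. A randomized algorithm is
$\R$-competitive against an \emph{oblivious} adversary if the same holds in
expectation on every fixed instance. An \emph{adaptive} adversary may build the
instance in response to the algorithm's moves, but must then serve it online
itself~\cite{bendavid}.

The optimum oblivious ratio is at most the optimum adaptive ratio, which is at
most the optimum deterministic one. Our upper bounds are deterministic and our
lower bound is for the oblivious adversary, so each applies to all three models.

\subsection{Basic Definitions}

Steps are numbered $0,1,2,\dots$, and an interval of time means the set of steps
in it. An instance is a finite set of packets. A packet $p$ has a \emph{weight}
$w_p>0$, an integer \emph{release time} $r_p\ge0$ and an integer \emph{deadline}
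$d_p>r_p$. It may be sent in any step of its \emph{window} $[r_p,d_p)$, and its
\emph{lifespan} is $d_p-r_p$. We write $w(P)$ for the total weight of a set $P$,
and $a^+=\max\{a,0\}$.

With \emph{lookahead} $\ell$, the algorithm knows in step $t$ all packets with
$r_p\le t+\ell$. With \emph{bandwidth} $m$, both the algorithm and the optimum
may send $m$ packets per step. Unless stated otherwise, $\ell=0$ and $m=1$.

A \emph{fractional schedule} sends an amount $x_{p,t}\ge0$ of packet $p$ in each
step $t$ of its window, subject to $\sum_t x_{p,t}\le1$ and
$\sum_p x_{p,t}\le m$. Its gain is $\sum_{p,t}w_px_{p,t}$. The bipartite matching
polytope is integral, so this gain never exceeds $\GOPT$. A \emph{fractional
algorithm} chooses the amounts $x_{p,t}$ in step $t$, with $\ell=0$ and $m=1$.
We denote by $\R^*$ the infimum of the competitive ratios of fractional
algorithms.

\subsection{Previous and Related Work, Restricted Variants}

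The deterministic ratio of the basic problem is $\phi$. The lower bound is
from~\cite{andelman,chinfung,hajek}, and the matching algorithm is due to
Vesel\'y et al.~\cite{vesely}. The randomized algorithm \textsc{RMix} of Chin et
al.~\cite{chin} is $e/(e-1)$-competitive. Je\.z~\cite{jez}, whose paper is our
starting point, gave the algorithm \textsc{Mix-R}. It has this ratio against an
adaptive adversary, and ratio $1/(1-(1-1/s)^s)$ when all lifespans are at most
$s$. The published lower bounds are $5/4$ for the oblivious
adversary~\cite{chinfung} and $4/3$ for the adaptive one~\cite{bienkowski}.
Recent work still reports $e/(e-1)$ as the best general upper
bound~\cite{genalti}. More background can be found in the
surveys~\cite{goldwasser,veselysurvey}. Table~\ref{tbl:results} lists the bounds
for the variants we study.

\paragraph{Fractional Schedules}
The fractional problem is the discrete form of scheduling with partial job
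values and timesharing. For that problem Chin and Fung~\cite{chinfung} proved an
upper bound of $e/(e-1)$ and a lower bound of $5/4$.

\paragraph{Higher Bandwidth}
Arbitrary bandwidth is part of the original model~\cite{kesselman}. Chin et
al.~\cite{chin} gave a deterministic algorithm whose ratio tends to $e/(e-1)$ as
$m\to\infty$. They also proved that, for every $m$, no randomized algorithm has
ratio below $5/4$ against an oblivious adversary.

\paragraph{Uniform Sequences}
In an \emph{$s$-uniform} instance all lifespans equal $s$. The optimum
deterministic ratio for $s=2$ is about $1.377$~\cite{chrobak}. For large $s$ we
know of no published deterministic bound below $\phi$. With randomization, $4/3$
is attainable against an oblivious adversary, even for all instances with
agreeable deadlines~\cite{agreeable}.

\paragraph{Lookahead}
B\"ohm et al.~\cite{bohm} introduced this variant and showed that one step of
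lookahead allows a deterministic ratio of about $1.303$ when lifespans are at
most $2$. For unrestricted lifespans we know of no published result showing that
a constant lookahead helps at all.

\begin{table}[t]
\centering
\begin{tabular}{lllll}
\toprule
 & \multicolumn{2}{c}{earlier upper bound} & new upper bound & lower\\
 & deterministic & randomized & (deterministic) & bound\\
\midrule
fractional & $1.582$~\cite{chinfung} & $1.582$ & {\boldmath$1.3291$} & $1.25$~\cite{chinfung}\\
bandwidth $m$ & $1.582$~\cite{chin} & $1.582$ & {\boldmath$1.3291$} & $1.25$~\cite{chin}\\
lifespans $\ge L$ & $1.618$~\cite{vesely} & $1.582$~\cite{chin,jez} & {\boldmath$1.3291$} & $1.25$\\
lookahead $\ell$ & $1.618$~\cite{vesely} & $1.582$~\cite{chin,jez} & {\boldmath$1.3291$} & $1.25$\\
\bottomrule
\end{tabular}
\caption{Bounds in the limit of large $m$, $L$ or $\ell$. By
Theorem~\ref{thm:main}, the optimum ratio is the same in all four rows.}
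\label{tbl:results}
\end{table}

\subsection{Our Contribution}

\begin{theorem}\label{thm:main}\leavevmode
\begin{enumerate}
\item[(i)] The optimum fractional ratio satisfies $\R^*\le1.3291$.
\item[(ii)] There are deterministic algorithms with competitive ratio
\begin{itemize}
\item $\R^*+O(m^{-1/3})$ for bandwidth $m$,
\item $\R^*+O(L^{-1/4})$ on instances whose lifespans are all at least $L$,
\item $\R^*+O(\ell^{-1/5})$ on all instances, given lookahead $\ell$.
\end{itemize}
\item[(iii)] For all $m$, $L$ and $\ell$, no randomized algorithm with bandwidth
$m$ and lookahead $\ell$ has ratio below $\R^*$ against an oblivious adversary,
even on instances whose lifespans are all at least $L$.
\end{enumerate}
\end{theorem}

The hidden constants are absolute. In particular, they do not depend on the
weights or on the largest lifespan. The algorithms obtained by combining (i) and
(ii) are explicit, and they are $1.33$-competitive once the relevant parameter is
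large enough. This covers $s$-uniform instances for all large $s$. Part (ii) and
the lower bound of~\cite{chin} give $\R^*\ge5/4$, so the known range for the
common limit shrinks from $[1.25,1.582]$ to $[1.25,1.3291]$.

Je\.z~\cite{jez} observed that beating $e/(e-1)$ requires either leaving the
class of memoryless scale-invariant algorithms or exploiting the exact values of
deadlines. Our algorithm does both. We prove (i) in Section~\ref{sec:frac}, (ii)
in Section~\ref{sec:round}, and (iii) in Appendix~\ref{sec:lb}. We do not improve
the randomized bounds for the basic problem, in which $m=1$, $\ell=0$ and short
lifespans are allowed.

\section{Fractional Upper Bound}\label{sec:frac}

\subsection{Analysis technique}

We split the instance by weight thresholds. This is a standard device, used for
example in the zero-one principle for switches~\cite{azar} and in edge-weighted
online matching~\cite{fahrbach}. The algorithms of~\cite{chinfung,chin} also mix
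over thresholds, which they apply to their own buffer. We instead run a separate
simulation for each threshold, independent of what the algorithm really sends.

For every real $\theta>0$, \emph{layer} $\theta$ ignores the packets lighter than
$\theta$ and treats all others alike. It keeps a table in which each step is
either free or reserved for one packet. In step $t$ it acts as follows.
\begin{enumerate}
\item It processes the newly released packets one by one, in an order common to
all layers. If $w_p\ge\theta$ and the window of $p$ contains a free step, the
layer \emph{accepts} $p$ and reserves the \emph{latest} such step for it.
Otherwise it discards $p$.
\item If the table is not empty, the layer \emph{serves} the packet with the
\emph{earliest} reservation and deletes that reservation.
\end{enumerate}
After step $t$ all remaining reservations are later than $t$. Hence the layer
serves every accepted packet exactly once, within its window.

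\begin{fact}\label{fact:nested}
For every packet $p$ there is a number $b_p\in[0,w_p]$, known in step $r_p$, such
that $p$ is accepted exactly by the layers $\theta\in(b_p,w_p]$.
\end{fact}

\begin{proof}
Let $T_\theta$ be the set of steps reserved in layer $\theta$. We claim that
$T_{\theta'}\subseteq T_\theta$ holds at all times whenever $\theta<\theta'$.

Suppose layer $\theta'$ reserves a step $\tau$ for $p$. All later steps of the
window of $p$ are in $T_{\theta'}$, hence in $T_\theta$. So either $\tau$ is
already in $T_\theta$, or layer $\theta$ also reserves $\tau$ for $p$. When
serving, layer $\theta$ deletes $\min T_\theta$. If this step belongs to
$T_{\theta'}$, it is the minimum there too and is deleted as well. This proves
the claim.

Consequently, if layer $\theta$ accepts $p$, so does every layer in
$[\theta,w_p]$. Finally, if $w<w'$ are consecutive among $0$ and the weights
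released so far, all layers in $(w,w']$ have behaved identically. The accepting
layers therefore form an interval of the stated form, possibly empty.
\end{proof}

We call $b_p$ the \emph{base} of $p$. It plays a role similar to the admission
threshold $\mathsf{minwt}$ of~\cite{vesely}. The end of the proof also shows that
only finitely many distinct layers have to be simulated. Next we verify that each
layer solves its unweighted problem optimally.

\begin{fact}\label{fact:opt}
$\GOPT\le\sum_p(w_p-b_p)$.
\end{fact}

\begin{proof}
Fix an optimal schedule and a layer $\theta$. Let $O_\theta$ be the set of
packets of weight at least $\theta$ in that schedule, and let $\tau(p)$ be the
step in which it sends $p$. At any moment of step $t$ before the layer serves a
packet, define for every integer $h\ge t$
\begin{align*}
A(h)&=\#\{\text{packets served so far}\}+\#\{\text{reserved steps}\ge h\}\enspace,\\
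N(h)&=\#\{p\in O_\theta:\ p\text{ has been processed, and }\tau(p)<t\text{ or }\tau(p)\ge h\}\enspace.
\end{align*}
We show by induction that $A(h)\ge N(h)$ for all $h\ge t$. Initially both are $0$.

Processing a packet $p$ does not decrease $A(h)$. It increases $N(h)$ only if
$p\in O_\theta$ and $h\le\tau(p)<d_p$, and then by $1$. If $p$ gets a reservation
at $h$ or later, $A(h)$ increases too. Otherwise all steps in $[h,d_p)$ are
reserved. Since $A(d_p)$ and $N(d_p)$ did not change,
\[
A(h)=A(d_p)+d_p-h\ \ge\ N(d_p)+d_p-h\ \ge\ N(h)\enspace.
\]

Now let the layer serve, move to step $t+1$, and take $h\ge t+1$. In terms of the
old values, the new $N(h)$ is at most $\min\{N(h)+1,N(t)\}$. If some step before
$h$ was reserved, $A(h)$ increases by $1$. Otherwise $A(h)$ was equal to $A(t)$
and does not change. In both cases the inequality is preserved.

After the last deadline, the inequality says that layer $\theta$ has accepted at
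least $|O_\theta|$ packets. We integrate over $\theta$, using
$\GOPT=\int_0^\infty|O_\theta|\,d\theta$ and Fact~\ref{fact:nested}.
\end{proof}

It thus suffices to account for $w_p-b_p$ for every packet $p$. We will spread
this amount \emph{unevenly} over the layers in $(b_p,w_p]$, and charge the share
of each layer to the step in which that layer serves $p$.

\subsection{The Algorithm}

Let $\alpha=0.484$ and $\kappa=1.2104$. For $z\in[0,1]$ define
\[
q(z)=\frac1{\max\{z,\,1-\alpha z\}}\enspace,\qquad g(z)=(1-\alpha z)\,q(z)\enspace.
\]
The algorithm uses $q$, while $g$ specifies the shares in the analysis. Clearly
\begin{equation}\label{eq:caps}
g(z)\le1\qquad\text{and}\qquad z\,q(z)\le1\enspace.
\end{equation}

\begin{fact}\label{fact:numbers}
We have
\[
\int_0^1q(z)\,dz\le\kappa\enspace,\qquad
\alpha+\ln\frac1\alpha\le\kappa\enspace,\qquad
\int_0^1g(z)\,dz\ge0.9107\enspace.
\]
\end{fact}

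\begin{proof}
Splitting the integrals at $z=1/(1+\alpha)$ gives
\[
\int_0^1q(z)\,dz=\Bigl(1+\frac1\alpha\Bigr)\ln(1+\alpha)\enspace,\qquad
\int_0^1g(z)\,dz=1-\alpha+\ln(1+\alpha)\enspace.
\]
Now use $0.3947<\ln1.484<0.39475$ and $\ln(1/0.484)<0.7257$.
\end{proof}

Packets with $b_p=w_p$ are ignored from now on. For any other packet $p$ and
$\theta\in(b_p,w_p]$, let
\[
z_p(\theta)=\frac{\theta-b_p}{w_p-b_p}\in(0,1]
\]
be the relative height of layer $\theta$ in $p$. Let $\Lambda_{p,t}$ be the set
of layers that serve $p$ in step $t$. For fixed $t$ these sets are disjoint. For
fixed $p$ they partition $(b_p,w_p]$.

\begin{algorithm}[H]
\caption{{\LAY} (step $t$)}
\begin{algorithmic}[1]
\State simulate step $t$ in all layers
\For{every packet $p$ with $\Lambda_{p,t}\ne\emptyset$}
\State $\displaystyle o_{p,t}\gets\frac1\kappa\int_{\Lambda_{p,t}}\frac{q(z_p(\theta))}{w_p-b_p}\,d\theta$
\Comment{the amount offered by $p$}
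\EndFor
\State $c\gets1$ \Comment{remaining capacity}
\For{these packets $p$, from the heaviest to the lightest}
\State send the amount $x_{p,t}=\min\{o_{p,t},c\}$ of $p$
\State $c\gets c-x_{p,t}$
\EndFor
\end{algorithmic}
\end{algorithm}

A packet makes offers only within its window, and they sum to
$\frac1\kappa\int_0^1q(z)\,dz\le1$. So {\LAY} produces a valid fractional
schedule.

\begin{theorem}\label{thm:frac}
{\LAY} is $1.3291$-competitive.
\end{theorem}

\begin{proof}
Let $\G_t$ be the gain of {\LAY} in step $t$. We will show that
\begin{equation}\label{eq:step}
\kappa\,\G_t\ \ge\ \sum_p\int_{\Lambda_{p,t}}g(z_p(\theta))\,d\theta\enspace.
\end{equation}
Summing over all steps and applying Facts~\ref{fact:opt} and~\ref{fact:numbers}
then gives
\[
\kappa\sum_t\G_t\ \ge\ \sum_p(w_p-b_p)\int_0^1g(z)\,dz\ \ge\ 0.9107\,\GOPT\enspace,
\]
which suffices because $1.2104/0.9107<1.3291$.

Fix $t$. If the offers sum to at most $1$, let $\mu=0$. Otherwise let $\mu$ be
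the smallest weight of a packet with $x_{p,t}>0$. In the latter case the amounts
sent sum to $1$, and every packet heavier than $\mu$ has its whole offer sent. In
both cases
\begin{equation}\label{eq:gain}
\G_t=\mu+\sum_po_{p,t}\,(w_p-\mu)^+\enspace.
\end{equation}
For $\theta\in\Lambda_{p,t}$ write $z=z_p(\theta)$, and define the \emph{deficit}
of layer $\theta$ as
\[
D(\theta)=g(z)-q(z)\,\frac{(w_p-\mu)^+}{w_p-b_p}\enspace.
\]
For a layer that serves nothing in step $t$, put $D(\theta)=0$.
By~\eqref{eq:gain} and the definition of the offers, \eqref{eq:step} is
equivalent to
\begin{equation}\label{eq:deficit}
\int_0^\infty D(\theta)\,d\theta\le\kappa\mu\enspace.
\end{equation}
We bound the deficit of a layer $\theta\in\Lambda_{p,t}$ in two cases.
\begin{description}
\item[Case 1: $\theta\le\mu$.] Then $D(\theta)\le g(z)\le1$ by~\eqref{eq:caps}.
\item[Case 2: $\theta>\mu$.] As $0\le b_p<\theta$, we have
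$(\mu-b_p)/(\theta-b_p)\le\mu/\theta$. Therefore
\[
\frac{w_p-\mu}{w_p-b_p}=1-z\,\frac{\mu-b_p}{\theta-b_p}\ \ge\ 1-z\,\frac\mu\theta\enspace.
\]
Using $g(z)=(1-\alpha z)q(z)$ and then~\eqref{eq:caps}, we get
\[
D(\theta)\le z\,q(z)\Bigl(\frac\mu\theta-\alpha\Bigr)\le\Bigl(\frac\mu\theta-\alpha\Bigr)^+\enspace.
\]
\end{description}
Both final bounds hold trivially for idle layers. If $\mu=0$, they give
$D\le0$ everywhere. If $\mu>0$, they give
\[
\int_0^\infty D(\theta)\,d\theta\le\mu+\int_\mu^{\mu/\alpha}\Bigl(\frac\mu\theta-\alpha\Bigr)d\theta
=\mu\Bigl(\alpha+\ln\frac1\alpha\Bigr)\le\kappa\mu
\]
by Fact~\ref{fact:numbers}. This establishes~\eqref{eq:deficit}.
\end{proof}

\subsection{Rationale behind the two functions}

One may view $\mu$ as the price of capacity in the current step. By
\eqref{eq:gain}, an offer of $p$ earns only the surplus $w_p-\mu$ per unit. The
top layers of a packet are therefore the hardest to pay for, since they may be
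served when the price is just below both $\theta$ and $w_p$. The function $g$
discounts these layers: it equals $1$ up to $z=1/(1+\alpha)$ and then falls to
$1-\alpha$.

The discount costs only its average, about $9\%$, because a packet is always
served in \emph{all} of its layers. The adversary cannot have the cheap top
layers served and then remove the rest. This is where exact deadlines are used.
They let a layer decide on arrival whether a packet fits, so that it never has to
drop an accepted packet.

Given the relation $g(z)=(1-\alpha z)q(z)$, our $q$ is the largest function
satisfying~\eqref{eq:caps}. The value of $\alpha$ nearly equalizes the first two
quantities in Fact~\ref{fact:numbers}, which express the budget of a packet and
the budget of a step.

\section{Implications for Restricted Variants}\label{sec:round}

In this section $F$ is any $\R$-competitive fractional algorithm and $k\ge2$ is
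an integer. In each of the three settings we turn $F$ into a deterministic
algorithm with gain at least $(1/\R-O(1/k))\,\GOPT$. Taking $k$ as large as the
setting allows, and $\R\le\R^*+1/k$, proves Theorem~\ref{thm:main}(ii).

\subsection{Rounding technique}

Let $\hat w_p$ be $w_p$ rounded down to an integer power of $1+1/k$, so that
$\hat w_p\ge(1-1/k)w_p$. Packets with the same rounded weight form a
\emph{class}. For every $W>0$,
\begin{equation}\label{eq:geom}
\text{the distinct rounded weights not exceeding $W$ sum to at most }(k+1)W\enspace.
\end{equation}
The \emph{value} $\val(x)$ of a fractional schedule $x$ is its gain under the
rounded weights.

A \emph{slot} is an opportunity to send one packet, so each step has $m$ slots.
Our algorithms only \emph{label} slots with classes, at most one class per slot.
In a labelled slot they send the pending packet of that class with the earliest
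deadline, if there is one. The labels must be chosen online, but they may be
justified in hindsight.

\begin{fact}\label{fact:labels}
Suppose a fractional schedule $y$ puts a total amount of at most $1$ into each
slot, and only of packets whose class is the label of that slot. Then the
algorithm gains at least $\val(y)$.
\end{fact}

\begin{proof}
Fix a class and order its slots by time. Each packet of the class can use an
interval of these slots. For such bipartite graphs Glover~\cite{glover} proved
that scanning the slots in order, and giving each one to the eligible unmatched
packet whose interval ends first, yields a maximum matching. This is what the
algorithm does. The restriction of $y$ to the class is a fractional matching in
the same graph, so its size is no larger. Now sum over the classes.
\end{proof}

Rounding will lose a constant number of packets per class each time it is
applied. By~\eqref{eq:geom}, this loss is proportional to the largest weight
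involved. To keep that weight small, we first \emph{promote} the heaviest
packets. A promoted packet gets a slot of its own within its window, labelled
with its class, and takes no further part in the rounding. No packet is promoted
twice, so the set $P$ of all promoted packets can be scheduled, and
\begin{equation}\label{eq:promoted}
w(P)\le\GOPT\enspace.
\end{equation}
Promotion only serves to choose labels. It does not depend on which packets the
algorithm has really sent.

\subsection{Large bandwidth}

\begin{theorem}\label{thm:band}
For bandwidth $m\ge k^3$ there is a deterministic algorithm with gain at least
$(1/\R-3/k)\,\GOPT$.
\end{theorem}

\begin{proof}
Run $F$ with every step subdivided into $m$ steps. This does not change the
optimum. It yields a fractional schedule $x$ for bandwidth $m$ whose gain $\G_F$
is at least $\GOPT/\R$, and the amounts $x_{p,t}$ are known in step $t$.

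In step $t$, consider the packets not yet promoted whose windows contain $t$.
Promote the $k^2$ heaviest of them, or all if there are fewer, each to a slot of
step $t$. Call this set $P_t$. Let $W_t$ be the largest weight among the
remaining ones, or $0$ if none remain. Then $W_t\le w(P_t)/k^2$. For each class
$C$, let $a_C$ be the sum of $(1-1/k)x_{p,t}$ over the remaining packets of $C$,
and label $\lfloor a_C\rfloor$ further slots with $C$. Altogether at most
$k^2+(1-1/k)m\le m$ slots are labelled.

We build a schedule $y$ for Fact~\ref{fact:labels} from $(1-1/k)x$. First omit
the amounts of each promoted packet from its promotion step on. Next, in every
step, reduce the amounts of each class $C$ from a total of $a_C$ to
$\lfloor a_C\rfloor$ and spread them over these slots. By~\eqref{eq:geom} this
loses at most $(k+1)W_t$ in step $t$. Finally delete all remaining amounts of
promoted packets, and place each promoted packet entirely in its own slot. As
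$\sum_tx_{p,t}\le1$, this makes up for everything omitted or deleted.
Using~\eqref{eq:promoted} and $\G_F\le\GOPT$, we obtain
\[
\val(y)\ge\Bigl(1-\frac1k\Bigr)^2\G_F-\frac{k+1}{k^2}\,\GOPT\ \ge\ \G_F-\frac3k\,\GOPT\enspace.\qedhere
\]
\end{proof}

\subsection{Long lifespans}

\begin{theorem}\label{thm:long}
On instances whose lifespans are all at least $2k^4$, there is a deterministic
algorithm with gain at least $(1/\R-4/k)\,\GOPT$.
\end{theorem}

\begin{proof}
Let $m=k^3$. Round every release time up and every deadline down to a multiple of
$m$. The new windows are nonempty. Treating each interval $[jm,(j+1)m)$ as one
step gives an instance with bandwidth $m$, to which we apply
Theorem~\ref{thm:band} online. Since $(1/\R-3/k)^+(1-1/k)\ge1/\R-4/k$, it remains
to show that the optimum of the new instance is at least $(1-1/k)\,\GOPT$.

Let $O$ be the set of packets sent by an optimal schedule of the original
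instance. Suppose an interval of $n$ steps contains the new windows of $j\ge1$
packets of $O$. Their original windows lie in an interval of $n+2m$ steps. Hence
$j\le n+2m$, and also $n+2m\ge2k^4=2mk$. It follows that
\[
(1-1/k)\,j\le n+2m-\frac{n+2m}k\le n\enspace.
\]
Any union of windows splits into disjoint maximal intervals, so Hall's condition
holds for sending the amount $1-1/k$ of every packet of $O$ within the new
windows. This fractional schedule gains $(1-1/k)\,\GOPT$.
\end{proof}

\subsection{Lookahead}

With arbitrary lifespans the windows cannot be aligned to a grid. We use the
lookahead to cut time at places where the recent arrivals are light, and round
between consecutive cuts. The bundling step below adapts the grouping and
shifting idea of Shmoys and Tardos~\cite{shmoys}.

\begin{theorem}\label{thm:look}
There is a deterministic algorithm with lookahead $2k^5$ that gains at least
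$(1/\R-14/k)\,\GOPT$ on every instance.
\end{theorem}

\begin{proof}
Let $x$ be the schedule of $F$ and let $\G_F$ be its gain.

\smallskip\noindent\emph{Cuts.}
Divide time into \emph{segments} of $k^3$ steps, and group them into
\emph{rounds} of $k^2$ segments, so that round $i\ge1$ is $[(i-1)k^5,ik^5)$. Let
$M(S)$ be the largest weight released in segment $S$, or $0$ if there is none.
Sending the heaviest packet of each segment upon release is feasible, so
$\sum_SM(S)\le\GOPT$. Let $S_i$ be a segment of round $i$ that minimizes $M$.
Then
\begin{equation}\label{eq:light}
\sum_iM(S_i)\le\GOPT/k^2\enspace.
\end{equation}
The \emph{cut} $c_i$ is the first step after $S_i$, and $c_0=0$. The \emph{block}
$B_i=[c_{i-1},c_i)$ contains $S_i$. A packet $p$ \emph{crosses} $c_i$ if
$r_p<c_i<d_p$.

In step $c_{i-1}$ the algorithm sees all packets released until the end of round
$i$. It can thus determine $c_i$ and simulate $F$ throughout $B_i$. It then
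labels the whole block, as follows.

\smallskip\noindent\emph{Promotion.}
Set aside the $k^2$ steps of $S_i$ in which $x$ has the least value. Over all
blocks, these steps carry a value of at most $\val(x)/k$. Consider the packets
not yet promoted that cross $c_i$ and were released before $S_i$. Their windows
contain $S_i$. Promote the $k^2$ heaviest of them, or all if there are fewer, to
distinct steps among those set aside. Call this set $P_i$.

Let $W_i$ be the largest weight of a packet that crosses $c_i$ and is not in
$P_1\cup\dots\cup P_i$, or $0$ if there is none. In particular $W_0=0$. Such a
packet was either released in $S_i$ or passed over for promotion. Hence
$W_i\le M(S_i)+w(P_i)/k^2$, and \eqref{eq:promoted} and~\eqref{eq:light} give
\begin{equation}\label{eq:cross}
\sum_iW_i\le2\,\GOPT/k^2\enspace.
\end{equation}

\smallskip\noindent\emph{Bundles.}
Let $x^i$ be the restriction of $x$ to the steps of $B_i$ not set aside and to
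the packets outside $P_1\cup\dots\cup P_i$. A packet occurring in $x^i$ is
\emph{late} if it crosses $c_i$, \emph{early} if it crosses $c_{i-1}$ but not
$c_i$, and \emph{inner} otherwise. The window of an inner packet lies in $B_i$.
The \emph{trace} of a packet is the intersection of its window with $B_i$. Traces
of late packets are suffixes of $B_i$, and traces of early packets are prefixes.

Fix a class, and consider either its late or its early packets. Their traces are
nested. List their positive amounts $x^i_{p,t}$ from the largest trace to the
smallest, and let $a$ be the total. Cut the list into $\lfloor a\rfloor$
consecutive \emph{pieces} of total $1$ each, followed by a remainder, splitting
amounts where necessary. Every piece except the last is a \emph{bundle}, so there
are more than $a-2$ bundles. We treat a bundle as a single item of its class. It
may be placed in any step, not set aside, that lies in the traces of all its
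packets.

By the order of the list, piece $j$ may be placed in every step that occurs in
piece $j+1$. Assign each bundle fractionally to the steps of the next piece, with
the amounts of that piece, and keep the amounts of inner packets as in $x^i$. No
step receives more than it did in $x^i$. We have thus obtained a fractional
matching of bundles and inner packets to steps. It loses less than two units per
class among the late packets, whose weights are at most $W_i$. The same holds for
the early packets, whose weights are at most $W_{i-1}$. By~\eqref{eq:geom} its
value is at least
\begin{equation}\label{eq:match}
\val(x^i)-2(k+1)(W_{i-1}+W_i)\enspace.
\end{equation}
The algorithm computes an integral matching of maximum value in the same graph,
which is worth at least~\eqref{eq:match}. It labels each matched step with the
class of its item.

\smallskip\noindent\emph{The gain.}
We build a schedule $y$ for Fact~\ref{fact:labels}. In a step matched to an inner
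packet, send that packet. In a step matched to a bundle, send the amounts that
make up the bundle. An inner packet is matched at most once and occurs in no
other block. Any other packet $p$ is sent in a total amount of at most
$\sum_tx_{p,t}\le1$. So this schedule is valid.

Now delete from it all amounts of promoted packets, and place each promoted
packet entirely in its own step. For $p\in P_i$, the deleted amount is at most
what $x$ sends of $p$ before $B_i$. The amount excluded from $x^i,x^{i+1},\dots$
because of the promotion is at most what $x$ sends of $p$ from $B_i$ on. The
whole unit that $p$ receives makes up for both. Summing~\eqref{eq:match} over the
blocks and using~\eqref{eq:cross}, we get
\begin{align*}
\val(y)&\ge\Bigl(1-\frac1k\Bigr)\val(x)-4(k+1)\sum_iW_i\\
&\ge\Bigl(1-\frac1k\Bigr)^2\G_F-\frac{8(k+1)}{k^2}\,\GOPT
\ \ge\ \G_F-\frac{14}k\,\GOPT\enspace,
\end{align*}
where the last inequality uses $k\ge2$ and $\G_F\le\GOPT$.
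\end{proof}

\section{Conclusion and Open Problems}

With large lookahead, long lifespans or large bandwidth, the deterministic,
adaptive and oblivious versions of the problem have a common limiting ratio
$\R^*$, and $1.25\le\R^*\le1.3291$. We have not determined $\R^*$, and we do not
expect our functions $q$ and $g$ to be optimal.

The parameters our rounding needs are large. For example,
Theorem~\ref{thm:band} applied to {\LAY} beats $e/(e-1)$ only from $m=25^3$ on,
and the lookahead required by Theorem~\ref{thm:look} is far greater. It would be
interesting to find the true rates of convergence, and to decide whether one step
of lookahead already beats $\phi$ on all instances.

For the basic problem, Theorem~\ref{thm:frac} shows that an oblivious lower bound
of $4/3$ cannot come from an argument that also applies to fractional algorithms.
Can {\LAY} be rounded at random, without lookahead, at a loss small enough to
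stay below $4/3$? Against an adaptive adversary it cannot, by the lower bound
of~\cite{bienkowski}, and there the question is whether $4/3$ itself is
attainable. Finally, our layers need exact deadlines, so our results do not carry
over to \emph{Collecting Items}~\cite{items}, where only the order of deadlines
is known.

\appendix

\section{Matching Lower Bound}\label{sec:lb}

Here we prove Theorem~\ref{thm:main}(iii). Taking expectations turns a randomized
algorithm into a fractional one, as is well known. We combine this with a
stretching of time that makes the lookahead negligible.

\begin{theorem}
Fix $m\ge1$, $L\ge1$ and $\ell\ge0$. Let $\mathcal A$ be a randomized algorithm
with bandwidth $m$ and lookahead $\ell$ that is $\R$-competitive against an
oblivious adversary on instances whose lifespans are all at least $L$. Then
$\R\ge\R^*$.
\end{theorem}

\begin{proof}
Fix an integer $n>\max\{L,\R\ell\}$. Consider any instance with bandwidth $1$ and
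optimum $\GOPT$. Replace each packet $p$ by $nm$ copies of weight $w_p$ with
window $[nr_p+\ell,\,nd_p+\ell)$. All new lifespans are at least $L$. If the
original optimum sends $p$ in step $t$, all copies of $p$ can be sent during
$[nt+\ell,\,n(t+1)+\ell)$. Hence the expected gain of $\mathcal A$ on the new
instance is at least $nm\,\GOPT/\R$.

For $r_p\le t<d_p$, let $x_{p,t}$ be the expected number of copies of $p$ that
$\mathcal A$ sends during $[nt,\,n(t+1))$, divided by $nm$. Then $x$ is a
fractional schedule for the original instance. During these steps $\mathcal A$
sees only copies released before time $n(t+1)+\ell$, which are copies of packets
with $r_p\le t$. So $x$ defines an online fractional algorithm.

A transmitted copy of $p$ goes uncounted in $x$ only if it is sent during
$[nd_p,\,nd_p+\ell)$. For each deadline $d$, the uncounted copies therefore weigh
at most $\ell m$ times the largest weight of an original packet with deadline
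$d$. These largest weights sum to at most $\GOPT$, since the corresponding
packets can each be sent in step $d-1$. Thus $x$ gains at least
\[
\Bigl(\frac1\R-\frac\ell n\Bigr)\GOPT\enspace,
\]
and so $1/\R^*\ge1/\R-\ell/n$. Letting $n\to\infty$ gives $\R\ge\R^*$.
\end{proof}

\end{document}
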